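\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\test}{\mathrm{test}}

\title{A Short Proof of the Adaptation Boundary for Confidence Sets under Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khan and Randrianarisoa showed that, under non-interactive local differential privacy, an $L^2$-confidence set for a density that is honest over a Besov class of regularity $r$ can adapt to regularity $s>r$, up to a logarithmic factor, exactly when $s\le4r/3$. We give a short, self-contained proof of both directions, each resting on one elementary finite-dimensional lemma. For existence, we keep the densities that agree with an estimate of each block of wavelet coefficients and with an estimate of its Euclidean length. This needs only second moments, and involves no adaptive estimator. For impossibility, we reweight a product prior on a cube by a Gaussian factor. All alternatives are then valid densities, and neither diagonalisation nor conditioning is required. The proof also gives a smaller logarithmic factor.
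\end{abstract}

\section{Introduction}

Under local differential privacy (LDP), the data stay with their owners, and inference must be based on one randomised report from each of them \citep{DJW18}. We consider what such reports allow when the aim is a confidence set for a density whose regularity is not known.

Two things are asked of the set. It should be \emph{honest} \citep{Li89}, meaning that its coverage is guaranteed throughout a class of regularity $r$. It should also be \emph{adaptive}, meaning that its diameter is comparable to the estimation rate for regularity $s>r$ whenever the truth is that smooth. For unprivatised data and the $L^2$-norm, the two demands are compatible up to $s=2r$ \citep{CL06,RV06,BN13}. \citet{KR26} discovered that non-interactive LDP moves this limit to $s=4r/3$. The theorem is theirs, and the purpose of this note is to simplify its proof.

\paragraph{The existing proof.}
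The only earlier proof we know of is the original one. Its positive half follows the risk-estimation approach of \citet{RV06}. It builds a private thresholding estimator in the manner of \citet{BDKS20} and proves it adaptive through a Bernstein-type inequality. It then estimates the loss of this estimator by a U-statistic, inverts a variance bound to get a radius, and optimises a resolution level. Its negative half follows \citet{LLL22}. It diagonalises a quadratic form determined by the channels and puts random signs on the eigenvectors, with amplitudes computed from truncated eigenvalues. The resulting functions may be negative, so a maximal inequality and a conditioning step are needed. Lower bounds of this channel-dependent kind were obtained for discrete distributions by \citet{ACT20} and \citet{BB20}.

We change the argument in two places.
\begin{enumerate}
\item \textit{Blocks and their lengths.} The length of a $d$-dimensional vector can be estimated with a squared error about $\sqrt d$ times smaller than that for the vector itself. We constrain both, at every wavelet level. One application of Markov's inequality gives coverage, and the triangle inequality gives adaptation. Thresholding, exponential inequalities, loss estimation and the tuning of the resolution all disappear.
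\item \textit{A reweighted cube.} We keep the alternatives in a fixed cube of valid densities, and let the channels determine only their prior weights. Completing a square and Jensen's inequality then bound the second moment of the likelihood ratio. The spectral decomposition, the truncation, the maximal inequality and the conditioning all disappear.
\end{enumerate}

\paragraph{Borrowed ideas.}
Our reports use the Laplace mechanism \citep{DMNS06} on wavelets \citep{BDKS20}, with individuals divided among levels as in \citet{CKS19}. Lemma~\ref{lem:length} is a two-sample, finite-variance version of a Gaussian bound of \citet[Section~4]{CCT17}. Confidence balls derived from tests appear in \citet{Bar04}, and balls for single wavelet levels in \citet{CL06}. In the lower bound, the passage from confidence sets to tests and the second-moment method are classical \citep{IS03,GN16}, and the channel matrix and the bound on its trace come from \citet{ACT20} and \citet{LLL22}. The Fourier step in Lemma~\ref{lem:tilt} is the one used to show that Gaussian measures on lattices are sub-Gaussian \citep{Ban95,MP12}. Our own part is the confidence set and the prior assembled from these tools.

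\section{Model and assumptions}
\label{sec:model}

The setting is that of \citet{KR26}, with the wavelet levels renumbered from zero.

\paragraph{Locally private observations.}
The variables $X_1,\dots,X_n$ are i.i.d.\ with density $f$ on $[0,1]$. Given them, the reports $Z_i\sim Q_i(\cdot\mid X_i)$ are independent, which is what \emph{non-interactive} means. The Markov kernels $Q_i$ may differ from one another. They are $\alpha$-LDP when $Q_i(A\mid x)\le e^\alpha Q_i(A\mid x')$ for all $A$, $x$ and $x'$. The law of $(Z_1,\dots,Z_n)$ is denoted by $P_f$, with expectation $\E_f$.

\paragraph{Besov classes.}
Take the wavelet basis of \citet{CDV93} on $[0,1]$, with regularity above $S>0$ and coarsest level $j_0$. Let block $0$ consist of the $d_0=2^{j_0}$ scaling functions, and block $j\ge1$ of the $d_j=2^{j_0+j-1}$ wavelets of level $j_0+j-1$. Thus $d_j\asymp2^j$. Collect block $j$ in a vector $\psi_j=(\psi_{jk})_{k\le d_j}$, and put $\beta_j(f)=\int_0^1f\psi_j\in\R^{d_j}$. We need three standard facts \citep[Section~4.3.5]{GN16}:
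\begin{itemize}
\item[(W1)] the $\psi_{jk}$ form an orthonormal basis of $L^2([0,1])$;
\item[(W2)] $\sum_k|\psi_{jk}(x)|\le C_\psi\sqrt{d_j}$ for all $j$ and $x$, with a constant $C_\psi$;
\item[(W3)] constant functions lie in the span of block $0$.
\end{itemize}
With $|\cdot|$ the Euclidean norm, the class $\Sigma(t)=\Sigma(t,R,U)$ consists of the probability densities $f\le U$ such that
\[
|\beta_0(f)|\le R\qquad\text{and}\qquad|\beta_j(f)|\le Rd_j^{-t}\quad(j\ge1).
\]
In particular, $|\beta_j(f)|\lesssim2^{-jt}$ for all $j\ge0$. The classes decrease in $t$, and the uniform density $1$ belongs to each.

\paragraph{Benchmark rates.}
Write $N=n\alpha^2$, $\ell_n=\{\log(e+N)\}^{\nu+1/2}$, and
\[
\delta_{n,\est}(t)=n^{-t/(2t+1)}\vee N^{-t/(2t+2)},\qquad\rho_{n,\test}(r)=N^{-2r/(4r+3)}.
\]
For bounded $\alpha$, one has $\delta_{n,\est}(t)\asymp N^{-t/(2t+2)}$. The ratio $4/3$ enters only through the equivalence
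\begin{equation}
\label{eq:exponents}
\frac{t}{2t+2}\le\frac{2r}{4r+3}\quad\Longleftrightarrow\quad t\le\frac{4r}3.
\end{equation}

\paragraph{Honest and adaptive confidence sets.}
A set $C_n$ computed from the reports is \emph{honest over $\mathcal F$} if $P_f(f\in C_n)\ge1-\gamma$ for all $f\in\mathcal F$. Its $L^2$-diameter is written $|C_n|_2$. A random quantity $V_n$ is \emph{of order $\delta_n$ over $\mathcal F$} if $\sup_{f\in\mathcal F}P_f(V_n>M_n\delta_n)\to0$ whenever $M_n\to\infty$. As in \citet{KR26}, events defined through $C_n$ are taken to be measurable.

\paragraph{Standing assumptions.}
We fix $R\ge1$, $U>1$, $\nu>1$, $\gamma\in(0,1)$ and $\bar\alpha<\infty$. Regularities belong to $(0,S)$, and $\alpha=\alpha_n\in(0,\bar\alpha]$ satisfies $N\to\infty$. The constants in $\lesssim$ and $\asymp$ depend only on these fixed quantities, the regularities and the basis.

\section{The adaptation boundary}

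The result to be proved is Theorem~3.1 of \citet{KR26}.

\begin{thm}[Khan and Randrianarisoa]
\label{thm:main}
Suppose that the standing assumptions hold and that $\mathcal R\subset(0,S)$ has minimum $r$.
\begin{enumerate}
\item Let $\mathcal R\subseteq[r,4r/3]$. Then some non-interactive $\alpha$-LDP channels admit sets $C_n$, honest over $\Sigma(r)$ for every $n$, such that $|C_n|_2$ is of order $\ell_n\delta_{n,\est}(t)$ over $\Sigma(t)$ for each $t\in\mathcal R$.
\item Let $s\in\mathcal R$ exceed $4r/3$, and let $\gamma<1/2$. Then, whatever the non-interactive $\alpha$-LDP channels, sets that are honest over $\Sigma(r)$ cannot have $|C_n|_2$ of order $\ell_n\delta_{n,\est}(s)$ over $\Sigma(s)$.
\end{enumerate}
\end{thm}

Section~\ref{sec:testing} derives the second statement from Proposition~\ref{prop:testing}, and Section~\ref{sec:construction} derives the first from Theorem~\ref{thm:upper}. These two results are proved in the appendices. We obtain slightly more than is stated: $\ell_n$ can be lowered to $\log(e+N)$ in the first part, and the condition $\gamma<1/2$ can be dropped from the second (Remark~\ref{rem:levels}).

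\section{Uniformity testing}
\label{sec:testing}

For the impossibility result, the only smooth density we need is the uniform one.

\begin{prop}
\label{prop:testing}
Let $0<\rho_n=o\{\rho_{n,\test}(r)\}$. For any non-interactive $\alpha$-LDP channels and any events $A_n$ determined by the reports,
\[
P_1(A_n)\le\sup\bigl\{P_f(A_n):f\in\Sigma(r),\ \|f-1\|_2>\rho_n\bigr\}+o(1).
\]
\end{prop}

This rate is due to \citet{LLL22}. Our proof is in Appendix~\ref{app:lower}.

\begin{proof}[Negative side of Theorem~\ref{thm:main}]
Suppose that $C_n$ has both properties. By \eqref{eq:exponents}, $\ell_n\delta_{n,\est}(s)=o\{\rho_{n,\test}(r)\}$. Let $\rho_n$ be the geometric mean of $\ell_n\delta_{n,\est}(s)$ and $\rho_{n,\test}(r)$, and let $A_n=\{1\in C_n,\ |C_n|_2\le\rho_n\}$. Since $1\in\Sigma(s)$, we have $P_1(A_n)\ge1-\gamma-o(1)$. If $f\in\Sigma(r)$ and $\|f-1\|_2>\rho_n$, then $f\notin C_n$ on $A_n$, so $P_f(A_n)\le\gamma$. Proposition~\ref{prop:testing} gives $1-\gamma\le\gamma$, a contradiction.
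\end{proof}

\section{The construction}
\label{sec:construction}

Put $J=\lceil\log_2(e+N)\rceil$ and $m=\lfloor n/(2J)\rfloor$. For the finitely many $n$ with $m=0$, we take the whole class $\Sigma(r)$ as the confidence set. Otherwise, form $2J$ disjoint groups of $m$ individuals, fixed in advance, and assign two groups to each block $j=0,\dots,J-1$. An individual assigned to block $j$ reports
\[
Z_i=\psi_j(X_i)+\sigma_jW_i,\qquad\sigma_j=2C_\psi\sqrt{d_j}/\alpha,
\]
where the noise vectors $W_i$ have independent coordinates with density $e^{-|w|}/2$. Unassigned individuals report a constant. Changing $X_i$ from $x$ to $x'$ multiplies the density of $Z_i$ by at most $\exp\{\sum_k|\psi_{jk}(x)-\psi_{jk}(x')|/\sigma_j\}\le e^\alpha$, by (W2). The channels are therefore $\alpha$-LDP, and they are non-interactive.

Let $Y_j$ and $Y_j'$ be the average reports of the two groups for block $j$, and set
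\[
T_j=\sqrt{\langle Y_j,Y_j'\rangle\vee0},\qquad v_j=\frac{U+2\sigma_j^2}{m}.
\]
Here $Y_j$ estimates the block $\beta_j(f)$, and $T_j$ estimates its length. We measure the misfit of a candidate $h$ by
\[
D(h)=\sum_{j=0}^{J-1}\left\{\frac{|Y_j-\beta_j(h)|^2}{d_jv_j}+\frac{(T_j-|\beta_j(h)|)^2}{\sqrt{d_j}\,v_j}\right\},
\]
and define
\[
C_n(r)=\{h\in\Sigma(r):D(h)\le5J/\gamma\}.
\]

\begin{thm}
\label{thm:upper}
For every $n$, the set $C_n(r)$ is honest over $\Sigma(r)$. For each $t\in[r,S)$, the quantity $\sup_{h\in C_n(r)}\|h-f\|_2$ is of order $J\{\delta_{n,\est}(t)\vee\rho_{n,\test}(r)\}$ over $\Sigma(t)$.
\end{thm}

Appendix~\ref{app:upper} contains the proof. At coarse levels, a member $h$ of the set is close to $f$ because both are close to $Y_j$. At finer levels, a smooth $f$ has short blocks, and $T_j$ forces those of $h$ to be short too. At the finest levels, membership of $\Sigma(r)$ is enough. The procedure does not need to know where one range ends and the next begins.

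\begin{proof}[Positive side of Theorem~\ref{thm:main}]
The diameter of $C_n(r)$ is at most twice the supremum in Theorem~\ref{thm:upper}. Moreover $J\lesssim\log(e+N)\le\ell_n$, and \eqref{eq:exponents} gives $\rho_{n,\test}(r)\le\delta_{n,\est}(t)$ for $t\le4r/3$ once $N\ge1$.
\end{proof}

\section{Beyond the boundary: adaptation under separation}

Following \citet{BN13}, \citet{KR26} also restore adaptation by deleting rough densities that are too near the smooth class. They use a second construction with three sample splits. Here it suffices to intersect $C_n(r)$ with the reduced model. For $r<s$, let $H_1(\rho)$ be the set of $f\in\Sigma(r)$ whose $L^2$-distance to $\Sigma(s)$ is at least $\rho$.

\begin{cor}
Let $\rho_n\ge\ell_n\{\delta_{n,\est}(s)\vee\rho_{n,\test}(r)\}$ and $\mathcal F_n=\Sigma(s)\cup H_1(\rho_n)$. Then $C_n(r)\cap\mathcal F_n$ is honest over $\mathcal F_n$ for every $n$. Its diameter is of order $J\delta_{n,\est}(s)$ over $\Sigma(s)$, and of order $J\delta_{n,\est}(r)$ over $H_1(\rho_n)$.
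\end{cor}

\begin{proof}
Honesty and the last bound are inherited from $C_n(r)$. Let $f\in\Sigma(s)$. As $\ell_n/J\to\infty$, Theorem~\ref{thm:upper} shows that $C_n(r)$ misses $H_1(\rho_n)$ with probability tending to one, uniformly in $f$. Since $D$ does not depend on $r$, the intersection is then $C_n(s)$. Apply Theorem~\ref{thm:upper} with both regularities equal to $s$.
\end{proof}

\section{Discussion}

The two halves of the proof turn on the same factor, the square root of the dimension of a block. In Lemma~\ref{lem:length} it is what we save by estimating a length instead of a vector. In Lemma~\ref{lem:tilt} it is the size that the trace of the channel matrix must reach before the mixture of alternatives can be detected.

The set $C_n(r)$ need not be a ball, but it lies in a ball of at most twice its diameter. We have not optimised the factor $J$, and we do not determine the best possible one; for adaptive estimation, a logarithmic loss is unavoidable \citep{CCV25}. The lower bound uses non-interactivity in the product formula \eqref{eq:product}, so, like the original proof, it does not cover interactive channels.

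\appendix

\section{Confidence set based on blocks and their lengths}
\label{app:upper}

We first bound the errors of $Y_j$ and $T_j$ in a single block, and then deduce Theorem~\ref{thm:upper}.

\subsection{Moment bounds}

\begin{lem}
\label{lem:length}
Let $Y,Y'$ be i.i.d.\ in $\R^d$ with mean $\beta$, and suppose that $\Var\langle u,Y\rangle\le v$ for every unit vector $u$. Put $T=\sqrt{\langle Y,Y'\rangle\vee0}$. Then
\[
\E|Y-\beta|^2\le dv,\qquad\E(T-|\beta|)^2\le4\sqrt d\,v.
\]
\end{lem}

\begin{proof}
The first bound is a sum over coordinates. For the second, write $\beta=bu$ with $b=|\beta|$ and $|u|=1$, and let $\xi=Y-\beta$ and $\xi'=Y'-\beta$. Then
\[
\langle Y,Y'\rangle-b^2=b\zeta+\eta,\qquad\zeta=\langle u,\xi+\xi'\rangle,\quad\eta=\langle\xi,\xi'\rangle.
\]
Independence gives $\E\zeta^2\le2v$ and, on conditioning on $\xi$, $\E\eta^2\le v\,\E|\xi|^2\le dv^2$. Put $x=|T-b|$. Taking a positive part does not increase the distance to $b^2$, so
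\[
x(T+b)=|T^2-b^2|\le b|\zeta|+|\eta|.
\]
If $x>0$, multiply by $x/(T+b)$. As both $b$ and $x$ are at most $T+b$, we get $x^2\le x|\zeta|+|\eta|\le(x^2+\zeta^2)/2+|\eta|$. Hence $x^2\le\zeta^2+2|\eta|$ in all cases, and $\E x^2\le2v+2\sqrt d\,v$.
\end{proof}

\subsection{Coverage and diameter}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $m\ge1$. Let $f\in\Sigma(r)$. A report on block $j$ has mean $\beta_j(f)$. In a unit direction $u$, its variance is at most $\int_0^1\langle u,\psi_j\rangle^2f+2\sigma_j^2\le U+2\sigma_j^2$, by (W1). Lemma~\ref{lem:length} thus applies to $Y_j,Y_j'$ with $v=v_j$, and gives $\E_fD(f)\le5J$. By Markov's inequality,
\begin{equation}
\label{eq:markov}
P_f\{D(f)>MJ\}\le5/M\qquad(M>0).
\end{equation}
The choice $M=5/\gamma$ proves honesty.

The rest is deterministic. Let $f\in\Sigma(t)$ and $M\ge5/\gamma$, and suppose that $D(f)\le MJ$. Take $h\in C_n(r)$, so that $D(h)\le MJ$ as well. Put $\Delta_j=|\beta_j(h)-\beta_j(f)|$ and $\varepsilon=MJ^2/N$. Since $m\ge n/(4J)$ and $\alpha\le\bar\alpha$, we have $MJv_j\lesssim\varepsilon2^j$. We claim that, for all $j\ge0$,
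\begin{equation}
\label{eq:three}
\Delta_j^2\lesssim\varepsilon2^{2j},\qquad
\Delta_j^2\lesssim2^{-2jt}+\varepsilon2^{3j/2},\qquad
\Delta_j^2\lesssim2^{-2jr}.
\end{equation}
The third bound holds because $f,h\in\Sigma(r)$. For $j\ge J$ it implies the other two, since then $\varepsilon2^j\ge1$. For $j<J$, both $\beta_j(h)$ and $\beta_j(f)$ lie within $(MJd_jv_j)^{1/2}$ of $Y_j$, which gives the first bound. Their lengths lie within $(MJ\sqrt{d_j}\,v_j)^{1/2}$ of $T_j$, so
\[
\Delta_j\le|\beta_j(f)|+|\beta_j(h)|\le2|\beta_j(f)|+2(MJ\sqrt{d_j}\,v_j)^{1/2},
\]
which gives the second.

For $p,q>0$, one has $\sum_{j\in\mathbb Z}\min\{\varepsilon2^{pj},2^{-qj}\}\lesssim\varepsilon^{q/(p+q)}$, because the terms decay geometrically on both sides of the point where the two expressions meet. Parseval's identity and \eqref{eq:three} therefore yield
\begin{align*}
\|h-f\|_2^2
&\lesssim\sum_{j\ge0}\min\{\varepsilon2^{2j},2^{-2jt}\}+\sum_{j\ge0}\min\{\varepsilon2^{3j/2},2^{-2jr}\}\\
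&\lesssim\varepsilon^{t/(t+1)}+\varepsilon^{4r/(4r+3)}
\le MJ^2\{\delta_{n,\est}(t)^2+\rho_{n,\test}(r)^2\}.
\end{align*}
The constants do not depend on $f$, $h$ or $M$, so \eqref{eq:markov} finishes the proof.
\end{proof}

\section{Lower bound for uniformity testing}
\label{app:lower}

We construct the prior for an arbitrary matrix, and then apply it to the matrix of the channels to obtain Proposition~\ref{prop:testing}.

\subsection{A reweighted prior}

Let $\pi_0$ be the law on $\{-1,0,1\}^L$ whose coordinates are independent, with probabilities $\frac14,\frac12,\frac14$. Its characteristic function $\phi(g)=\prod_k\cos^2(g_k/2)$ is non-negative, which is the reason for allowing the value $0$.

\begin{lem}
\label{lem:tilt}
Let $B$ be a positive semidefinite $L\times L$ matrix, and put $\tau=\tr(B)/\sqrt L$. There is a probability measure $\pi$ on $\{-1,0,1\}^L$ such that
\[
\pi\le e^{\tau L/4}\pi_0\qquad\text{and}\qquad\E_{\pi\otimes\pi}\exp(\omega^\top B\omega')\le e^{\tau/4}.
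\]
\end{lem}

\begin{proof}
Define
\[
w(x)=\exp\bigl(-\tfrac12\sqrt L\,x^\top Bx\bigr),\qquad z=\E_{\pi_0}w(\omega),\qquad\pi=w\pi_0/z.
\]
As $\E_{\pi_0}\omega^\top B\omega=\tr(B)/2$, Jensen's inequality gives $z\ge e^{-\tau L/4}$. Together with $w\le1$, this proves the first claim.

With $G\sim\mathcal N(0,\sqrt L\,B)$, we have $w(x)=\E\cos\langle G,x\rangle$. Since $\pi_0$ is symmetric and $\phi\ge0$, every $y\in\R^L$ satisfies
\[
\E_{\pi_0}w(\omega-y)=\E\{\phi(G)\cos\langle G,y\rangle\}\le\E\phi(G)=z.
\]
Completing the square gives $w(\omega)\exp(\omega^\top B\omega')=w(\omega-\omega'/\sqrt L)\,w(\omega')^{-1/L}$. For fixed $\omega'$, the $\pi$-mean of $\exp(\omega^\top B\omega')$ is therefore at most $w(\omega')^{-1/L}$. By Jensen's inequality again,
\[
\E_{\pi\otimes\pi}\exp(\omega^\top B\omega')\le\E_\pi w^{-1/L}\le(\E_\pi w^{-1})^{1/L}=z^{-1/L}\le e^{\tau/4}.\qedhere
\]
\end{proof}

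\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:testing}]
Throughout, $n$ is large. Let $j\ge1$ be the last block with $d_j^{-r}\ge2\rho_n$, and put $L=d_j$, so that $L\asymp\rho_n^{-1/r}\to\infty$. The alternatives are
\[
f_\omega=1+a\langle\omega,\psi_j\rangle,\qquad a=L^{-r-1/2},\quad\omega\in\{-1,0,1\}^L.
\]
By (W2), $\|f_\omega-1\|_\infty\le C_\psi L^{-r}\le\min\{1,U-1\}$. By (W1) and (W3), $f_\omega$ has integral one, $|\beta_0(f_\omega)|=1$, $|\beta_j(f_\omega)|=a|\omega|\le L^{-r}$, and all other blocks vanish. So every $f_\omega$ belongs to $\Sigma(r)$. Also, $\|f_\omega-1\|_2=a|\omega|>\rho_n$ whenever $|\omega|^2>L/4$.

Next we compute the likelihood ratios. Let $\mu_i$ be the law of $Z_i$ under $P_1$, and consider the $\R^L$-valued measure
\[
\kappa_i(A)=\int_0^1Q_i(A\mid x)\psi_j(x)\,dx=\int_0^1\{Q_i(A\mid x)-\mu_i(A)\}\psi_j(x)\,dx,
\]
whose total mass is zero. Privacy gives $e^{-\alpha}\mu_i(A)\le Q_i(A\mid x)\le e^\alpha\mu_i(A)$, so Bessel's inequality yields $|\kappa_i(A)|\le(e^\alpha-1)\mu_i(A)$ for all $A$. Hence $g_i=d\kappa_i/d\mu_i$ exists and has mean zero. Applying the same bound along a countable dense set of directions shows that $|g_i|\le e^\alpha-1$ almost everywhere. Under $f_\omega$, the report $Z_i$ has law $\mu_i+a\langle\omega,\kappa_i\rangle$, so that
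\[
\Lambda_\omega=\frac{dP_{f_\omega}}{dP_1}=\prod_{i=1}^n\{1+a\langle\omega,g_i(Z_i)\rangle\}.
\]
Put $B_i=a^2\int g_ig_i^\top d\mu_i$ and $B=\sum_iB_i$. By independence,
\begin{equation}
\label{eq:product}
\E_1\Lambda_\omega\Lambda_{\omega'}=\prod_{i=1}^n(1+\omega^\top B_i\omega')\le\exp(\omega^\top B\omega'),
\end{equation}
where each factor is non-negative, being the integral of a product of two densities. Furthermore,
\[
\tau=\frac{\tr(B)}{\sqrt L}\le n(e^\alpha-1)^2L^{-2r-3/2}\lesssim N\rho_n^{(4r+3)/(2r)}\to0.
\]

Finally, take $\pi$ from Lemma~\ref{lem:tilt}, and let $P_\pi=\E_\pi P_{f_\omega}$ be the mixture. By \eqref{eq:product} and the lemma, $dP_\pi/dP_1$ has variance at most $e^{\tau/4}-1$ under $P_1$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:tv}
\sup_A|P_\pi(A)-P_1(A)|\le(e^{\tau/4}-1)^{1/2}\to0.
\end{equation}
Under $\pi_0$, the variable $|\omega|^2$ is binomial with parameters $L$ and $1/2$. By the lemma and Hoeffding's inequality, $\pi(|\omega|^2\le L/4)\le e^{\tau L/4-L/8}\to0$. Consequently
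\[
P_1(A_n)\le P_\pi(A_n)+o(1)\le\max_{|\omega|^2>L/4}P_{f_\omega}(A_n)+o(1).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The following extension is not needed for it.

\begin{rem}
\label{rem:levels}
The second statement of Theorem~\ref{thm:main} holds for every $\gamma\in(0,1)$. Keep the notation above, and let $C_n$ be honest over $\Sigma(r)$. When $|C_n|_2\le\rho_n$, any two members of $\{\omega:f_\omega\in C_n\}$ differ in at most $L/4$ coordinates. Under $\pi_0$, each coordinate avoids any given value with probability at least $1/2$. By Hoeffding's inequality, this set therefore has $\pi$-mass at most $e^{\tau L/4-L/8}$. For $L\ge4$, \eqref{eq:product} also gives $\E_\pi\E_1\Lambda_\omega^2\le\E_\pi w^{-1}\le e^{\tau L/4}$. By the Cauchy--Schwarz inequality under $\pi\otimes P_1$,
\[
\E_\pi P_{f_\omega}(f_\omega\in C_n,\ |C_n|_2\le\rho_n)\le e^{\tau L/4-L/16}\to0.
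\]
Honesty and \eqref{eq:tv} then imply $P_1(|C_n|_2>\rho_n)\ge1-\gamma-o(1)$. With the geometric mean $\rho_n$ of Section~\ref{sec:testing}, this rules out adaptation to any $s>4r/3$.
\end{rem}

\end{document}
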